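\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:\ \ }}
\newcommand{\fim}{\hfill $\rule{2.5mm}{2.5mm}$\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\J}{\mathcal J}
\newcommand{\Hh}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\mm}{\mathfrak m}
\newcommand{\II}{\textup{I}}
\newcommand{\dd}{\textup{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Undecidability and universality for the Tjurina numbers of a reducible plane curve}
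\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hefez and Hernandes proved Dimca's conjectured bound for the Tjurina number of a union of two plane curve singularities. We show that no algorithm decides whether a linear inequality among the Tjurina numbers of the subcurves holds for all plane curves. More precisely, every recursively enumerable set of integers greater than three is the set of intersection multiplicities of two specified branches in the equality case of a valid inequality. We also show that the strata defined by the value set of the Jacobian ideal, or equivalently of the K\"ahler differentials, can be arbitrarily complicated: every variety over $\mathbb Q$ is the image of such a stratum under a smooth morphism. This already happens for ordinary multiple points with $\mu-\tau=9$.
\end{abstract}

\section{Introduction}

Let $C$ be a germ of reduced complex plane curve with ordered branches $C_i$, $i\in I=\{1,\ldots,r\}$. For $\emptyset\neq J\subseteq I$ put $C_J=\bigcup_{j\in J}C_j$. The Milnor numbers of these subcurves obey a single linear rule,
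$$\mu(C_J)=\sum_{j\in J}\mu(C_j)+2\sum_{i<j\ \text{in}\ J}\II(C_i,C_j)-\sharp J+1,$$
where $\II$ is the intersection multiplicity. For the Tjurina numbers $\tau_J=\tau(C_J)$ there is a correction term, which depends on the value set $\Delta$ of the Jacobian ideal (see \cite{Bayer} and \cite{HH}). By estimating it, Hefez and Hernandes \cite[Theorems 3.4 and 4.3]{HH} obtained, for disjoint $J$ and $K$,
\begin{equation}\label{dimca}
\II(C_J,C_K)\ \leq\ \tau_{J\cup K}-\tau_J-\tau_K\ \leq\ 2\,\II(C_J,C_K)-1 .
\end{equation}
The upper bound had been conjectured by Dimca \cite{Dimca}. Other known linear relations are the inequality $3\mu<4\tau$ for singular curves, asked for in \cite{DG} and proved in \cite{Almiron}, and the formula of \cite{AH} for two equisingular branches with high contact.

One would like to know all the linear inequalities of this kind together with their equality cases, and to describe the curves with a given set $\Delta$. We prove that the first problem contains all Diophantine equations and that the second contains all algebraic varieties over $\Q$.

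In Section 2, we compute some Tjurina numbers of curves with smooth branches. The main point is a resonance (Proposition \ref{resonance}): the Tjurina number of a certain curve with eight branches jumps exactly when a continuous modulus equals an intersection multiplicity. In Section 3, we encode polynomial equations by involutions of the projective line.

In Section 4, we combine the two. By a \emph{Tjurina form} in $r$ branches we mean an expression $L=c_0+\sum_J c_J\tau_J$ with integer coefficients. We obtain the following (cf. Theorem \ref{main} and Corollary \ref{undecidable}).

\smallskip
\noindent{\bf Theorem A} {\it For every recursively enumerable set $A\subseteq\{4,5,6,\ldots\}$ one can compute an integer $r$ and a Tjurina form $L$ such that $L(C)\geq0$ for all plane curves with $r$ branches, and
$$A=\{\II(C_1,C_2);\ L(C)=0\}.$$
In particular, no algorithm decides, given $r$ and a Tjurina form $L$, whether $L(C)\geq 0$ for all plane curves with $r$ branches. The same is true if only curves with smooth branches are considered.}
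\smallskip

For smooth branches, the corresponding question about Milnor numbers is decidable by Presburger arithmetic, since the positive integers $\II(C_i,C_j)$ are subject only to the ultrametric inequality. So Theorem A is an analytic phenomenon.

In Section 5, we turn to $\Delta$. It is a translate of the value set of the K\"ahler differentials, on which the analytic classification of plane curves is based (see \cite{HH11} and \cite{HR}, and \cite{FR} for the moduli problem of branches). Pol \cite{Pol} showed that the resulting stratification of an equisingularity class is finite and constructible, and that the frontier condition may fail. For ordinary multiple points, the generic moduli were studied by Granger \cite{Granger} and by Genzmer and Paul \cite{GP}. Every ordinary $r$-fold point is equivalent to a curve with branches
$$y=a_ix+b_{i,2}x^2+\cdots+b_{i,r-2}x^{r-2},\qquad a_i\neq a_j\ \text{ for } i\neq j.$$
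Let $\mathcal P_r$ be the variety of these coefficients. We prove the following (cf. Theorem \ref{murphy}).

\smallskip
\noindent{\bf Theorem B} {\it For every non-empty variety $Y$ defined over $\Q$ there are $r$ and $\Delta$ such that the curves in $\mathcal P_r$ whose Jacobian ideal has value set $\Delta$ form a locally closed subvariety with a smooth surjective morphism onto $Y$. The morphism is constant on analytic classes, and all these curves have $\mu-\tau=9$.}
\smallskip

Varieties are reduced, possibly reducible, and identified with their complex points. Analytic equivalences preserve the order of the branches.

Several ideas come from elsewhere. The encoding of equations by configurations goes back to von Staudt and Mn\"ev \cite{Mnev}, and Theorem B is a version, for reduced spaces, of what Vakil \cite{Vakil} calls Murphy's law. Detecting integers through the equation $xy'=ny$ is a known source of undecidability for differential equations (see \cite{DL}). In our resonance the integer is a Camacho--Sad index \cite{CS}, although no foliation theory is needed for the proof. A model for the statement of Theorem A is the theorem of Hatami and Norine \cite{HN} on graph densities. Apart from standard facts, the proofs use only \eqref{dimca} and the Davis--Putnam--Robinson--Matiyasevich theorem.

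\section{Jacobian ideals of curves with smooth branches}

In this section all branches are smooth, and the coordinates are chosen so that $C_i$ is a graph $y=y_i(x)$. Put $E=\C^r$, with the componentwise product. The local ring $\Oh$ of $C$ is the image of $\C\{x,y\}$ in $\Ot=E\{x\}$ under $y\mapsto(y_1,\ldots,y_r)$. Its colength is $\delta=\sum_{i<j}\II(C_i,C_j)$. We write $\mm=\langle x,y\rangle\subset\C\{x,y\}$ and denote the derivative on $\Ot$ by a prime. Define
$$M=\Oh+\Oh y',\qquad \Oh'=\{g';\ g\in\Oh\},\qquad \eta=xy'-y,\qquad \eps(C)=\mu(C)-\tau(C).$$
Thus $M\,\dd x$ is the module of restrictions of $1$-forms to the branches. Every $1$-form can be written as
\begin{equation}\label{form}
\omega=\dd g+h\,(x\,\dd y-y\,\dd x),\qquad g\in\mm ,
\end{equation}
because the operator $h\mapsto 2h+xh_x+yh_y$ is onto. Hence $M=\Oh'+\Oh\eta$.

The next lemma is well known (cf. \cite{DG} and \cite[Theorem 3.4]{HH}).

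\begin{lema}\label{basic}
The Jacobian ideal of $f=\prod_i(y-y_i(x))$ in $\Oh$ is $\J(f)=f_yM$, and
$$\tau(C)=\delta+\dim\Ot/M,\qquad \eps(C)=\dim M/\Oh'.$$
If $\gamma$ is a further smooth branch, also a graph over the $x$-axis, then
\begin{equation}\label{add}
\tau(C\cup\gamma)=\tau(C)+\II(C,\gamma)+m,
\end{equation}
where $m$ is the least order of $\omega|_\gamma/\dd x$ among the $1$-forms $\omega$ that restrict to zero on all branches of $C$.
\end{lema}
\pf In $\Ot$ one has $f_x=-y'f_y$, so $\J(f)=f_yM$. Since $f_y\Ot$ has colength $2\delta$, we get $\tau(C)=2\delta+\dim\Ot/M-\delta$. The derivative maps $\Ot$ onto itself with kernel $E$, and $E\cap\Oh=\C$. So $\Oh'$ has colength $\delta-r+1$, and the formula for $\eps$ follows from $\mu=2\delta-r+1$. Finally, the module $M$ of $C\cup\gamma$ projects onto that of $C$ with kernel $x^m\C\{x\}$. This gives \eqref{add}. \fim

Suppose now that $C$ is an ordinary $r$-fold point, that is,
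$$y=ax+b_2x^2+b_3x^3+\cdots\in\Ot$$
and the entries $a_i$ of $a$ are distinct. Let $P_j\subset\C[z]$ be the space of polynomials of degree at most $j$, and put $V_j=\{u(a);\ u\in P_j\}\subseteq E$. For $K\subseteq I$ put $F_K=\prod_{i\in K}(z-a_i)$. By Lagrange interpolation, the pairing
$$\langle v,w\rangle=\sum_{i\in I}\frac{v_iw_i}{F_I'(a_i)}$$
on $E$ satisfies $V_j^\perp=V_{r-2-j}$.

For a subspace $N\subseteq\Ot$, let $\gr_jN\subseteq E$ be the space of coefficients of $x^j$ in the elements of $N\cap x^j\Ot$. We have $\gr_j\Oh\supseteq V_j$, and the codimensions of the $V_j$ add up to $\binom r2=\delta$. Therefore
\begin{equation}\label{gr}
\gr_j\Oh=V_j,\qquad \gr_j\Oh'=V_{j+1}.
\end{equation}
By Nakayama's lemma, $\mm^j$ maps onto $x^j\Ot$ for $j\geq r-1$. So a substitution $y\mapsto y-g(x,y)$ removes all terms of order at least $r-1$, as claimed in the Introduction. It also follows that
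\begin{equation}\label{tail}
x^j\Ot=\{g';\ g\in\mm^{j+1}\}\qquad\text{for } j\geq r-2 .
\end{equation}
In particular,
\begin{equation}\label{zero}
\eps(C)=0\qquad\text{if } y=ax+O(x^k)\text{ and } r\leq k+2 .
\end{equation}

Let $j\geq2$ and $u=u_0+cz^{j+1}$ with $u_0\in P_j$. The change of coordinates
\begin{equation}\label{change}
(x,y)\longmapsto\left(x+cy^j,\ y-x^ju_0(y/x)\right)
\end{equation}
keeps $a,b_2,\ldots,b_{j-1}$ and replaces $b_j$ by $b_j-u(a)$. For $l>j$, it adds to $b_l$ a polynomial in $a,b_2,\ldots,b_{l-1}$ and the coefficients of $u$. This holds branch by branch, so it does not require the $a_i$ to be distinct.

\begin{lema}\label{hankel}
Let $C$ be an ordinary $r$-fold point with $y=ax+bx^k+O(x^{k+1})$, where $k\geq2$ and $r=k+3+2e$, $e\geq0$. Define $\beta(u)=\langle b,u(a)\rangle$ for $u\in P_{2e}$. Then $\eps(C)\leq(e+1)^2$, with equality if and only if the bilinear form $\beta(uv)$ on $P_e$ is nondegenerate. In that case,
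$$\gr_jM=\begin{cases}V_{j+1}&\text{if } j<k,\\ V_{j+1}\oplus V_{j-k}\,b&\text{if } k\leq j\leq k+e,\\ E&\text{if } j\geq k+e.\end{cases}$$
\end{lema}
\pf We have $\eta=(k-1)bx^k+O(x^{k+1})$. Put $N=\Oh'+x^{k+e+1}\Ot$. By \eqref{gr}, $\dim N/\Oh'=\binom{e+1}2$. The space $(M+N)/N$ is spanned by the $\binom{e+2}2$ elements $h\eta$, where $h$ is a monomial of degree at most $e$. Adding the two numbers gives the bound.

For $u\in P_j$ with $j\leq e$, the vector $u(a)b$ lies in $V_{k+j+1}$ if and only if $\beta(uP_{2e-j})=0$. So, if the form is degenerate, then $h\eta\in N$ for some non-zero homogeneous $h$ of degree $e$, and the inequality is strict.

If the form is nondegenerate, then $V_{k+j+1}+V_jb$ has dimension $k+2j+3$ for $0\leq j\leq e$. It is contained in $\gr_{k+j}M$, and it equals $E$ for $j=e$. Since $xM\subseteq M$, each $\gr_jM$ contains the space in the statement. These spaces already contribute
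$$1+2+\cdots+(e+1)+e+\cdots+1=(e+1)^2$$
to $\dim M/\Oh'$. Hence the bound is attained and all the inclusions are equalities. \fim

The case $k=2$, $e=0$ reads as follows.

\begin{cor}\label{five}
An ordinary $5$-fold point with branches $y=a_ix+b_ix^2+\cdots$ has $\tau=16$ if the five points $(a_i,b_i)$ lie on the graph of a polynomial in $P_3$, and $\tau=15$ otherwise.
\end{cor}

Next we allow one pair of tangent branches $\gamma,\gamma^*$. Write them as $y=y_0(x)$ and $y=y_0(x)+d(x)$, where $d=cx^n+\cdots$ and $c\neq0$. Then $n=\II(\gamma,\gamma^*)$ and $\tau(\gamma\cup\gamma^*)=2n-1$. If the form \eqref{form} restricts to zero on $\gamma$, then
\begin{equation}\label{difference}
\omega|_{\gamma^*}/\dd x=(g|_{\gamma^*}-g|_\gamma)'+(h|_{\gamma^*}-h|_\gamma)\,\eta|_{\gamma^*}+h|_\gamma\,(xd'-d).
\end{equation}
If $g\in\mm^j$, the first term has order at least $n+j-2$.

\begin{lema}\label{tangent}
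Let $S$ be a node whose branches are transversal to $\gamma$ and $\gamma^*$. Then $\tau(S\cup\gamma\cup\gamma^*)-\tau(\gamma\cup\gamma^*)$ equals $8$ if $n=1$, and $7$ if $n\geq2$.
\end{lema}
\pf By \eqref{zero}, ordinary triple and quadruple points have $\tau=4$ and $\tau=9$. This settles the case $n=1$.

Let $n\geq2$. If $\omega$ restricts to zero on $S\cup\gamma$, then $g\in\mm^2$, and \eqref{difference} has order at least $n$. By \eqref{tail}, there is such a form with $h=1$ and $g\in\mm^3$, and for it the order is exactly $n$. Now \eqref{add} gives $\tau(S\cup\gamma\cup\gamma^*)=4+(n+2)+n$. \fim

The following result is the source of all the arithmetic in this paper.

\begin{prop}\label{resonance}
Let $a_0,\ldots,a_6$ be distinct. Let $S$ have the six branches $y=a_ix+c_ix^3+O(x^4)$, $1\leq i\leq6$, and let $\gamma$ be $y=a_0x+bx^2+O(x^3)$ with $b\neq0$. Put
$$F=\prod_{i=1}^6(z-a_i),\qquad \kappa=\sum_{i=1}^6\frac{c_i}{F'(a_i)}.$$
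If $\gamma^*$ is a smooth branch with $n=\II(\gamma,\gamma^*)\geq3$, then
$$\tau(S\cup\gamma\cup\gamma^*)-\tau(\gamma\cup\gamma^*)=\begin{cases}43&\text{if } b^2=2(n-1)\,\kappa\, F(a_0),\\ 42&\text{otherwise.}\end{cases}$$
\end{prop}
\pf Replacing $y$ by $y-a_0x$, we may assume that $a_0=0$. We first find the forms \eqref{form} that restrict to zero on $D=S\cup\gamma$, that is, the solutions of $g'+h\eta=0$. Here $\eta=2c_ix^3+\cdots$ on the branches of $S$ and $\eta=bx^2+\cdots$ on $\gamma$. Write the part of degree $j$ of $g$ as $x^jG_j(y/x)$, with $G_j\in P_j$.

The terms of order at most $2$ give $G_1=G_2=G_3=0$ on $S$, and then $h(0)=0$ on $\gamma$. The terms of order $3$ give $G_4=0$ on $S$, and then $h_x(0)=0$ on $\gamma$. So
\begin{equation}\label{h}
h\equiv sy \pmod{\mm^2},\qquad h|_\gamma=ux^2+\cdots,
\end{equation}
where $u-sb$ is the coefficient of $x^2$ in $h$. The terms of order $4$ give
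$$5G_5(a_i)+2sa_ic_i=0\quad(1\leq i\leq6),\qquad 5G_5(0)+ub=0 .$$
The first six equations determine $G_5$, and Lagrange's formula yields $5G_5(0)=2s\kappa F(0)$. So the last equation becomes
\begin{equation}\label{u}
ub=-2s\kappa F(0).
\end{equation}

Conversely, if $h$ satisfies \eqref{h} and \eqref{u}, then $g'+h\eta=0$ can be solved modulo $x^5\Ot$, and hence exactly, by \eqref{tail}. We have found three independent linear conditions on $h$, and they leave $s$ free. Thus $\eps(D)=3$ and $\tau(D)=36-3=33$.

For all these forms $g\in\mm^5$. Since $n\geq3$, we have $\eta|_{\gamma^*}=bx^2+\cdots$. By \eqref{difference} and \eqref{u},
$$\omega|_{\gamma^*}/\dd x\equiv c\,\big(sb+(n-1)u\big)x^{n+2}\equiv\frac{cs}{b}\big(b^2-2(n-1)\kappa F(0)\big)x^{n+2}\pmod{x^{n+3}}.$$
For $h=x^3$ we can take $g\in\mm^6$, by \eqref{tail}, and then \eqref{difference} has order exactly $n+3$. So the number $m$ in \eqref{add} is $n+3$ if $b^2=2(n-1)\kappa F(0)$, and $n+2$ otherwise. The result follows from $\tau(D\cup\gamma^*)=33+(n+6)+m$. \fim

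\section{Involutions of the projective line}

An \emph{involution} is an element of order two of $\PGL_2(\C)$, that is, the class of an invertible matrix of trace zero. Its orbits on $\PP^1$ are the zero sets of the members of a pencil of quadratics without base points, and every such pencil comes from an involution. Two disjoint pairs of points are orbits of exactly one involution.

A \emph{pattern} is a finite set $Z$ with lists $\Pi_1,\ldots,\Pi_s$, each consisting of at least two disjoint pairs of elements of $Z$. A \emph{realization} is an injective map $Z\to\PP^1$ such that, for each $l$, the pairs in $\Pi_l$ are orbits of one involution $\sigma_l$. Equivalently, the quadratics vanishing on these pairs span a space of dimension two. The realizations form a locally closed subvariety $\X$ of $(\PP^1)^Z$. A realization is \emph{strict} if the $\sigma_l$ are distinct and $\sigma_l$ exchanges no pair of points of $Z$ outside $\Pi_l$.

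We use the cross-ratio
$$[p_1,p_2,p_3,p_4]=\frac{(p_1-p_4)(p_2-p_3)}{(p_1-p_3)(p_2-p_4)},\qquad [0,\infty,1,z]=z .$$
On distinct points it takes its values in $G=\C\setminus\{0,1\}$. Throughout this section, $Y\subseteq G^m$ is a closed subvariety given by equations with integer coefficients.

\begin{lema}\label{atomic}
One can compute a closed subvariety $Y'\subseteq G^N$, $N>m$, given by equations of the forms
$$z_i=z_jz_k,\qquad z_i+z_j=1\ \ (i\neq j),\qquad z_i=z_j\ \ (i\neq j),$$
such that the first $m+1$ coordinates identify $Y'$ with an open subset of $Y\times\C$ that projects onto $Y$.
\end{lema}
\pf Write each equation of $Y$ as $P=Q$, where $P$ and $Q$ are non-empty sums of monomials, with repetitions allowed. Let $t=z_{m+1}$ be a new variable. We obtain $t^2$ and the functions $tz^\alpha$ from $t$ by successive multiplications. Starting from $u=t^2$, we subtract the terms of $tP$ one at a time by the rule
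$$u-tz^\alpha=u\cdot\left(1-\frac{tz^\alpha}{u}\right),$$
and we do the same for $Q$. Give a new coordinate to the result of each multiplication, each division and each operation $v\mapsto1-v$. Then equate the coordinates of $t^2-tP$ and $t^2-tQ$.

The resulting variety $Y'$ is the open subset of $Y\times\C$ where $t$ and all the new functions are defined and lie in $G$. At a fixed point of $Y$, each of these functions has one of the forms
$$ct,\qquad t^2-c't,\qquad \frac{c}{t-c'},\qquad 1-\frac{c}{t-c'},\qquad\text{with } c\neq0 .$$
So it lies in $G$ for all but finitely many $t$. \fim

\begin{prop}\label{pattern}
One can compute a pattern with disjoint ordered quadruples $Q_1,\ldots,Q_m\subseteq Z$ whose cross-ratios define a smooth morphism $\X\to Y$, and every point of $Y$ is the image of a strict realization.
\end{prop}
\pf We start with disjoint sets called \emph{blocks}, each with a model position in $\PP^1$ depending on $z\in Y'$. We also choose \emph{links}, each joining two ordered quadruples that lie in different blocks.
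\begin{itemize}
\item For each coordinate $z_i$ there is a block $Q_i$, with model $(0,\infty,1,z_i)$.
\item For an equation $z_i=z_j$ we link $Q_i$ to $Q_j$.
\item For $z_i+z_j=1$ we link $Q_i$ to $Q_j$ with its first and third entries exchanged.
\item For $z_i=z_jz_k$ we add a block $(q_1,\ldots,q_5)$, with model $(0,\infty,1,z_j,z_i)$. These points are distinct because $z_k\neq1$. We link $(q_1,q_2,q_3,q_4)$ to $Q_j$, $(q_1,q_2,q_3,q_5)$ to $Q_i$, and $(q_1,q_2,q_4,q_5)$ to $Q_k$.
\end{itemize}
Placing each block injectively in $\PP^1$, so that linked quadruples have equal cross-ratios, amounts to choosing $z\in Y'$ and, for each block $B$, an element $g_B\in\PGL_2$ to be applied to its model.

For each link $e$, from $(p_1,\ldots,p_4)$ to $(q_1,\ldots,q_4)$, we add a \emph{middle quadruple} $(m_1,\ldots,m_4)$ of new elements and the two lists
$$\{\{p_i,m_i\};\ 1\leq i\leq4\},\qquad\{\{m_i,q_i\};\ 1\leq i\leq4\}.$$
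This defines the pattern. A realization is a placement of the blocks as above together with, for each link, a factorization $g_e=\sigma'_e\sigma_e$ into involutions of the map $g_e$ that sends the $p_i$ to the $q_i$, subject to all points being distinct. In particular $g_e\neq1$, so the conditions $\tr\sigma_e=\tr(g_e\sigma_e)=0$ define a projective line. Hence $\X$ is open in a fibre product of $\PP^1$-bundles over an open subset of $Y'\times\prod_B\PGL_2$. It is therefore smooth over $Y$.

Fix $z\in Y'$. The choices of the $g_B$ and $\sigma_e$ form an irreducible variety. We show that a general choice is a strict realization.

For each link, $g_e$ is a general element of $\PGL_2$. So it is $w\mapsto\lambda w$ in a coordinate $w$ in which $p_i\neq0,\infty$ and $p_i\neq-p_j$. Then $\sigma_e(w)=c/w$ and $m_i=c/p_i$, where $c$ can be varied without moving any other point of $Z$. Two elements of the same block or middle quadruple have distinct positions. Of any other two elements, one can be moved while the other stays fixed, by varying some $c$ or some $g_B$. So all points are distinct.

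Let $e$ be a link from a block $B$ to a block $B'$, and suppose that $\sigma_e$ exchanges two elements $v,v'$ that are not a pair of its list. The case of $\sigma'_e$ is symmetric. Neither element lies in the middle quadruple of $e$, whose points already have partners. The remaining cases are the following.
\begin{enumerate}[(i)]
\item One of them, say $v$, lies in another middle quadruple. Vary the constant $c$ of that quadruple. Then $v$ moves, so $v'$ must lie in the same quadruple. In the coordinate of that link, $\sigma_e(c/p_i)=c/p_j$ for all $c$. Since $\sigma_e$ is an involution, $p_i=-p_j$, which was excluded.
\item Both lie in blocks, and one of these is neither $B$ nor $B'$. We can move that block while keeping $\sigma_e$ and the other blocks fixed. As $\PGL_2$ is $2$-transitive, this destroys the relation.
\item Both lie in $B\cup B'$. We may take $g_B,\sigma_e,\sigma'_e$ as free parameters. A general $\sigma_e$ does not exchange two given points of $B$. The block $B'$ is the image under $\sigma'_e$ of a configuration that depends only on $g_B$ and $\sigma_e$, and a general involution takes two given points to two general points. So the relation fails in this case too.
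\end{enumerate}
Thus no involution has an extra pair. Since the lists are distinct, so are the involutions. \fim

\section{Proof of the undecidability theorem}

We will use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat} in the following form. Given a recursively enumerable set $A\subseteq\{4,5,\ldots\}$, one can compute a polynomial $P$ with integer coefficients such that $A$ is the set of first coordinates of the solutions of $P(n_1,\ldots,n_m)=0$ in integers $n_i\geq4$.

Suppose that the index set $I$ is partitioned into subsets, called \emph{clusters}, and put
$$T_0=\sum_{i\in I}\tau_{\{i\}}+\sum_{\substack{i<j\ \text{in}\\ \text{different clusters}}}(\tau_{\{i,j\}}-1).$$
Then $T_0\geq0$ on all curves. It vanishes exactly when all branches are smooth and branches from different clusters are transversal.

A \emph{test} is one of the Tjurina forms in the table below. There $K$ is a pair inside one cluster, and the elements of $J$ lie in distinct clusters, none of which contains $K$. The last column gives the meaning of its vanishing when $T_0=0$, with the branches written as $y=a_ix+b_ix^2+c_ix^3+\cdots$.

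\medskip
\begin{center}
\begin{tabular}{llll}
Test & Form & $\sharp J$ & Meaning\\ \hline
${\rm On}(J)$ & $16-\tau_J$ & $5$ & the $(a_i,b_i)$ lie on a graph from $P_3$\\
${\rm Off}(J)$ & $\tau_J-15$ & $5$ & they do not\\
${\rm Tan}(J,K)$ & $\tau_{J\cup K}-\tau_K-7$ & $2$ & the branches of $C_K$ are tangent\\
${\rm Res}(J,K)$ & $43-\tau_{J\cup K}+\tau_K$ & $6$ & see Proposition \ref{resonance}\\
${\rm Three}(K)$ & $\tau_K-5$ & & the branches of $C_K$ have $\II=3$
\end{tabular}
\end{center}
\medskip

By Corollary \ref{five} and Lemma \ref{tangent}, the first three tests are non-negative when $T_0=0$. The fourth is non-negative under the hypotheses of Proposition \ref{resonance}, and the fifth when the two branches are smooth with $\II\geq3$. Dimca's inequality allows us to merge tests into one inequality that holds without any hypothesis.

\begin{lema}\label{merge}
Let $T_1,\ldots,T_N$ be tests such that $T_j(C)\geq0$ whenever $T_0,\ldots,T_{j-1}$ vanish on $C$. Then $L=\sum_{j=0}^N18^{N-j}T_j$ is non-negative on all curves with $r$ branches, and it vanishes exactly when all the $T_j$ do.
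\end{lema}
\pf By \eqref{dimca}, $\II(C_i,C_j)\leq\tau_{\{i,j\}}$. Using \eqref{dimca} again, we get
$$\tau_J\leq\sum_{i\in J}\tau_{\{i\}}+2\sum_{i<j\ \text{in}\ J}\tau_{\{i,j\}},\qquad 0\leq\tau_{J\cup K}-\tau_K\leq\tau_J+2\sum_{i\in J,\,j\in K}\tau_{\{i,j\}}.$$
So $\tau_J\leq2T_0+20$ in the first test, and $\tau_{J\cup K}-\tau_K\leq2T_0+54$ in the fourth. It follows that every test is at least $-15-2T_0$ on every curve.

Put $L_0=T_0$ and $L_j=18L_{j-1}+T_j$. We claim that $L_j\geq T_0$, and that $L_j$ vanishes exactly when $T_0,\ldots,T_j$ do. Assume this for $j-1$. If $L_{j-1}(C)=0$, then $L_j(C)=T_j(C)\geq0$. If $L_{j-1}(C)\geq1$, then $T_j(C)\geq-17L_{j-1}(C)$, so $L_j(C)\geq L_{j-1}(C)$. This proves the claim, and $L=L_N$. \fim

\begin{teo}\label{main}
For every recursively enumerable set $A\subseteq\{4,5,\ldots\}$ one can compute $r$ and a Tjurina form $L$ such that $L\geq0$ on all plane curves with $r$ branches, $L$ vanishes only on curves with smooth branches, and
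$$A=\{\II(C_1,C_2);\ L(C)=0\}.$$
\end{teo}
\pf Take $P$ as above and apply Proposition \ref{pattern} to
$$Y=\{z\in G^m;\ P(2z_1+1,\ldots,2z_m+1)=0\}.$$
We build $I$ and a sequence of tests in three steps. Each index forms a cluster by itself unless stated otherwise. Along the way we record what the tests say about a curve on which $T_0$ and all the earlier tests vanish. This also verifies the hypothesis of Lemma \ref{merge}.

\smallskip
\emph{Step 1.} Start with $Z$ and five more indices $o_1,\ldots,o_5$. Impose ${\rm On}(o_1,\ldots,o_4,p)$ for every $p\in Z\cup\{o_5\}$. Then all these points $(a_i,b_i)$ lie on the graph of one polynomial in $P_3$. After a change of coordinates \eqref{change} with $j=2$, we may assume that
$$b_i=0\qquad\text{for } i\in Z\cup\{o_1,\ldots,o_5\}.$$
To add a \emph{curved} index $u$ will mean to add it together with the test ${\rm Off}(o_1,\ldots,o_4,u)$, which says that $b_u\neq0$.

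\smallskip
\emph{Step 2.} For each list $\Pi_l$, add two curved indices $u,v$ and impose ${\rm On}(u,v,o_1,p,q)$ for all $\{p,q\}\in\Pi_l$. A polynomial in $P_3$ that vanishes at $a_{o_1},a_p,a_q$ is a multiple of $(z-a_{o_1})F_{\{p,q\}}$. So this test says that $F_{\{p,q\}}$ is killed by the non-zero functional
\begin{equation}\label{functional}
P_2\ni w\longmapsto b_v(a_u-a_{o_1})\,w(a_u)-b_u(a_v-a_{o_1})\,w(a_v).
\end{equation}
Hence $(a_p)_{p\in Z}$ is a realization of the pattern.

\smallskip
\emph{Step 3.} For each of $Q_1,\ldots,Q_m$, written as $(p_1,p_2,p_3,p_4)$, and for $i=1,2$, do the following. Add to the cluster of $p_i$ a curved index $w_i$ and two more indices $w_{i3},w_{i4}$. Add also a set $J_i$ of four new indices. For each $w\in\{w_i,w_{i3},w_{i4}\}$, impose
$${\rm Tan}(\{o_1,o_2\},\{p_i,w\})\qquad\text{and}\qquad{\rm On}(J_i\cup\{w\}).$$
Then these three branches have the slope $a_{p_i}$ and the same coefficient $b_{w_i}\neq0$ of $x^2$. So
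$$n_{ij}:=\II(C_{w_i},C_{w_{ij}})\geq3\qquad(i=1,2;\ j=3,4).$$
Now impose ${\rm Three}(w_i,w_{ij})$ for $(i,j)\neq(1,3)$, and ${\rm Res}(\{o_1,\ldots,o_5,p_j\},\{w_i,w_{ij}\})$ for all four pairs $(i,j)$. Proposition \ref{resonance} applies. With $\Phi=F_{\{o_1,\ldots,o_5\}}$, these tests say that $n_{14}=n_{23}=n_{24}=3$ and
\begin{equation}\label{system}
b_{w_i}^2=2\,\Phi(a_{p_i})\,\kappa_j\,(n_{ij}-1)(a_{p_i}-a_{p_j})\qquad(i=1,2;\ j=3,4),
\end{equation}
where $\kappa_j$ is the number $\kappa$ of the branches $o_1,\ldots,o_5,p_j$. The equations \eqref{system} have a solution in $b_{w_1},b_{w_2}\in\C^*$ and $\kappa_3,\kappa_4\in\C$ if and only if the $2\times2$ matrix $\big((n_{ij}-1)(a_{p_i}-a_{p_j})\big)$ has rank one. This means that
\begin{equation}\label{integer}
[a_{p_1},a_{p_2},a_{p_3},a_{p_4}]=\frac{n_{13}-1}2 .
\end{equation}

\smallskip
Number the indices so that $1$ and $2$ are the indices $w_1$ and $w_{13}$ attached to $Q_1$, and let $L$ be given by Lemma \ref{merge}.

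Suppose that $L(C)=0$, and let $n_k$ be the integer $n_{13}$ attached to $Q_k$. By Step 2 and \eqref{integer}, the point with coordinates $(n_k-1)/2$ lies in $Y$. Hence $n_k\geq4$ and $P(n_1,\ldots,n_m)=0$. So $\II(C_1,C_2)=n_1\in A$.

Conversely, let $P(n_1,\ldots,n_m)=0$ with all $n_k\geq4$. Choose a realization $(a_p)_{p\in Z}$ with cross-ratios $(n_k-1)/2$. After a M\"obius transformation, all its points are finite. We define the branches as follows.
\begin{itemize}
\item The branches $o_1,\ldots,o_5$ are general lines.
\item For each list, let $a_u,a_v$ be the roots of a general member of its pencil. A functional on $P_2$ whose kernel is the pencil is a combination of the evaluations at $a_u$ and $a_v$. Both coefficients are non-zero, since the pencil has no base point. So this functional is \eqref{functional} for suitable $b_u,b_v\neq0$. We take the branches $y=a_ux+b_ux^2$ and $y=a_vx+b_vx^2$.
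\item For each $Q_k$, put $n_{13}=n_k$ and $n_{14}=n_{23}=n_{24}=3$, and solve \eqref{system}. For $j=3,4$, the branch $p_j$ is $y=a_{p_j}x+\kappa_j\Phi(a_{p_j})x^3$. This is consistent because the $Q_k$ are disjoint. All other branches $p\in Z$ are the lines $y=a_px$.
\item The branch $w_i$ is $y=a_{p_i}x+b_{w_i}x^2$, and $w_{ij}$ is $y=a_{p_i}x+b_{w_i}x^2+jx^{n_{ij}}$. The branches in $J_i$ are $y=ax+b_{w_i}x^2$, with general slopes $a$.
\end{itemize}
These branches are distinct, and $T_0$ and all the tests vanish on their union $C$. So $L(C)=0$ and $\II(C_1,C_2)=n_1$. \fim

\begin{cor}\label{undecidable}
\begin{enumerate}[(1)]
\item No algorithm decides, given $r$ and a Tjurina form, whether the form is non-negative on all plane curves with $r$ branches. The same holds for curves with $r$ smooth branches.
\item There are a fixed $r$ and a fixed Tjurina form $L$ for which no algorithm decides, given $n$, whether some plane curve with $r$ branches satisfies $L=0$ and $\tau_{\{1,2\}}=2n-1$.
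\end{enumerate}
\end{cor}
\pf In Theorem \ref{main}, the inequality $L-1\geq0$ holds on either class of curves if and only if $A$ is empty. Emptiness of recursively enumerable sets is undecidable, which gives (1). For (2), take a set $A$ that is not recursive. \fim

For example, there is a valid inequality among Tjurina numbers whose equality cases have as values of $\II(C_1,C_2)$ exactly the primes greater than $3$. In part (1) the number of branches belongs to the input, and our method leaves open the following

\medskip
\noindent\textbf{Problem:} Is there a fixed $r$ for which the validity of linear inequalities among the $\tau_J$ is undecidable?

\section{Value sets of Jacobian ideals}

Let $\nu=(\nu_1,\ldots,\nu_r)$ be the vector of the valuations of the branches, with $\nu_i(0)=\infty$, and put $\Delta(C)=\nu(\J(f))$. For an ordinary $r$-fold point, Lemma \ref{basic} gives
\begin{equation}\label{shift}
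\Delta(C)=\nu(M)+(r-1,\ldots,r-1).
\end{equation}

Let $r\geq9$ and $k=r-7$, and let $\Hh$ be a family of four-element subsets of $I$. We define $\Sigma_\Hh\subseteq\mathcal P_r$ by the conditions
$$\eps(C_J)=0\ \text{ if }\sharp J\leq r-5,\qquad\eps(C_J)=4\ \text{ if }\sharp J=r-2,\qquad\eps(C)=9,$$
$$\eps(C_{I\setminus K})=0\iff K\in\Hh\qquad\text{if }\sharp K=4 .$$
Let $\mathcal B_\Hh$ be the variety of pairs $(a,\beta)$, where $a\in E$ has distinct entries and $\beta\in P_4^*$, such that
\begin{enumerate}[(a)]
\item the form $\beta(uv)$ on $P_2$ is nondegenerate;
\item the form $\beta(F_Kuv)$ on $P_1$ is nondegenerate whenever $\sharp K=2$;
\item for $\sharp K=4$, one has $\beta(F_K)=0$ if and only if $K\in\Hh$.
\end{enumerate}
We call $w\in P_3$ \emph{apolar} if $\beta(wP_1)=0$. Condition (b) says that a non-zero apolar polynomial never vanishes at two of the $a_i$.

\begin{lema}\label{bundle}
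The set $\Sigma_\Hh$ is locally closed, and there is a smooth surjective morphism $\Sigma_\Hh\to\mathcal B_\Hh$ that preserves $a$.
\end{lema}
\pf For $j=2,\ldots,r-2$ in turn, let $\tilde b_j$ be the current coefficient of $x^j$, and apply \eqref{change} with $u$ equal to the part of degree at most $j+1$ of the Lagrange polynomial of $\tilde b_j$. Then $\tilde b_j-b_j$ is a regular function of $a,b_2,\ldots,b_{j-1}$. So $(a,\tilde b_2,\ldots,\tilde b_{r-2})$ are global coordinates on $\mathcal P_r$. If $\tilde b_i\in V_{i+1}$ for all $i<j$, the curve is equivalent to one with $y=ax+\tilde b_jx^j+O(x^{j+1})$.

The first condition defining $\Sigma_\Hh$ holds if and only if $\tilde b_j\in V_{j+1}$ for all $j<k$. Indeed, sufficiency follows from \eqref{zero}. Conversely, let $j<k$ be the first index with $\tilde b_j\notin V_{j+1}$. Then there is a set $J$ of $j+3\leq r-5$ indices on which $\tilde b_j$ is not interpolated by $P_{j+1}$, and $\eps(C_J)=1$ by Lemma \ref{hankel}.

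On this locus put $\beta(u)=\langle\tilde b_k,u(a)\rangle$ for $u\in P_4$. The functional attached in the same way to $C_{I\setminus K}$ is $u\mapsto\beta(F_Ku)$. By Lemma \ref{hankel} with $e=2,1,0$, the remaining conditions are (a), (b) and (c). Since $\tilde b_k\mapsto\beta$ is a surjection of vector bundles over the space of the $a$, the lemma follows. \fim

\begin{prop}\label{stratum}
If $\Sigma_\Hh$ is not empty, then all its curves have the same value set $\Delta$, and $\Sigma_\Hh=\{C\in\mathcal P_r;\ \Delta(C)=\Delta\}$.
\end{prop}
\pf Take a curve in $\Sigma_\Hh$, in coordinates where $y=ax+O(x^k)$, and put $W_j=\gr_jM$. These spaces increase with $j$. By Lemma \ref{hankel}, $W_j=V_{j+1}$ for $j<k$ and $W_j=E$ for $j\geq k+2$. The spaces $W_k$ and $W_{k+1}$ have dimensions $r-4$ and $r-2$, and
$$W_k^\perp=\{u(a);\ u\in P_4,\ \beta(u)=0\},\qquad W_{k+1}^\perp=\{w(a);\ w\text{ apolar}\}.$$

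Let $\rho_j(J)$ be the rank of the projection $W_j\to\C^J$. Its cokernel is dual to the space of vectors of $W_j^\perp$ that vanish on $K=I\setminus J$. For $j\neq k$ the projection has maximal rank, by Vandermonde's determinant and (b). For $j=k$ it is surjective if $\sharp K\geq5$. It is injective if $\sharp K\leq3$, since no $F_K$ with $\sharp K=3$ is apolar. If $\sharp K=4$, its rank is $r-5$ for $K\in\Hh$ and $r-4$ otherwise. So all the $\rho_j(J)$ depend only on $\Hh$.

For $\alpha\in\mathbb N^r$ put $M(\alpha)=\{v\in M;\ \nu(v)\geq\alpha\}$ and $J_j=\{i;\ \alpha_i>j\}$. We claim that
\begin{equation}\label{hilbert}
\dim M/M(\alpha)=\sum_{j\geq0}\rho_j(J_j).
\end{equation}
Let $j_0$ be the first index for which $W_j\to\C^{J_j}$ is not injective. As the $W_j$ increase and the $J_j$ decrease, no later projection is injective. So the later projections with $j\neq k$ are surjective. If $j_0<k$, then $\sharp J_k\leq\sharp J_{j_0}<\dim W_{j_0}\leq r-6$, and the projection with $j=k$ is surjective too. It follows that $M(\alpha)\subseteq x^{j_0}\Ot$, and that $M\cap x^{j_0+1}\Ot$ maps onto $\bigoplus_{j>j_0}\C^{J_j}x^j$. Hence
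$$\dim M/M(\alpha)=\sum_{j<j_0}\dim W_j+\rho_{j_0}(J_{j_0})+\sum_{j>j_0}\sharp J_j,$$
which is \eqref{hilbert}.

Let $e_i$ be the $i$-th unit vector. A vector $\alpha\in\mathbb N^r$ belongs to $\nu(M)$ if and only if $M(\alpha+e_i)\neq M(\alpha)$ for all $i$. Since $x^{k+2}\Ot\subseteq M$, replacing an infinite coordinate by $k+2$ does not affect membership in $\nu(M)$. So \eqref{hilbert} and \eqref{shift} show that $\Delta(C)$ depends only on $\Hh$.

Conversely, for any $C\in\mathcal P_r$, the space $M(\alpha)/M(\alpha+e_i)$ has dimension $1$ if some value $\alpha'\geq\alpha$ of $M$ has $\alpha'_i=\alpha_i$, and dimension $0$ otherwise. So $\nu(M)$ determines the colength of $M$. The same applies to each subcurve, whose module is a projection of $M$. By Lemma \ref{basic}, $\Delta(C)$ determines all the $\eps(C_J)$, and hence it determines whether $C\in\Sigma_\Hh$. \fim

Given a pattern $(Z,\Pi_1,\ldots,\Pi_s)$, we now take
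\begin{equation}\label{family}
I=Z\sqcup\{u_1,v_1,\ldots,u_s,v_s\},\qquad\Hh=\{\{u_l,v_l\}\cup\pi;\ 1\leq l\leq s,\ \pi\in\Pi_l\}.
\end{equation}

\begin{prop}\label{lift}
The map $(a,\beta)\mapsto(a_p)_{p\in Z}$ is a smooth morphism $\mathcal B_\Hh\to\X$. Its image contains every strict realization whose points are finite.
\end{prop}
\pf By (a) and (c), the quadratics $F_\pi$, $\pi\in\Pi_l$, lie in the two-dimensional space orthogonal to $F_{\{u_l,v_l\}}$ for the form $\beta(uv)$. So $(a_p)_{p\in Z}$ is a realization, and $a_{u_l},a_{v_l}$ are the roots of the polynomial $q_l\in P_2$, unique up to a scalar, that is orthogonal to the pencil of $\sigma_l$.

Consider the open subset of $\X\times P_4^*$ where the points are finite, (a) holds, and each $q_l$ has two distinct finite roots. Ordering these roots defines an \'etale cover of it. The variety $\mathcal B_\Hh$ is the open subset of this cover where all the $a_i$ are distinct, (b) holds, and $\beta(F_K)\neq0$ for the quadruples $K\notin\Hh$. This proves smoothness.

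Fix a strict realization with finite points. It suffices to check these open conditions when $\beta$ is the generic point of $P_4^*$. So we work over an algebraic closure of the function field $\mathbb F$ of $P_4^*$.

The matrix $H=(\beta(z^{i+j}))_{0\leq i,j\leq2}$ is a generic symmetric matrix with $H_{02}=H_{11}$. Its inverse $T$ is therefore the generic point of the quadric
$$\Psi=T_{01}T_{12}-T_{02}T_{11}-T_{00}T_{22}+T_{02}^2=0 .$$
Thus $\mathbb F$ is the field of fractions of $R=\C[T]/\langle\Psi\rangle$. Since $\Psi$ has rank $6$, the graded ring $R$ is factorial (see \cite[Exercise II.6.5]{Hart}). If $\lambda_l\in\C^3$ is an equation of the pencil of $\sigma_l$, then $q_l$ has coefficient vector $T\lambda_l$. Its discriminant $d_l$ is a quadratic form of rank $3$ in $T$, with kernel $\{T;\ T\lambda_l=0\}$.

Each $d_l$ is prime in $R$. Otherwise $d_l-\ell\ell'=c\Psi$ with $\ell,\ell'$ linear. The left side has rank at most $5$, so $c=0$, and then $d_l$ has rank at most $2$, a contradiction. These primes are pairwise non-associate. Indeed, suppose that $d_l-c'd_{l'}=c\Psi$ with $l\neq l'$ and $c'\neq0$. By the symmetry of $T$, the six entries of $T\lambda_l$ and $T\lambda_{l'}$ are linearly dependent, so again $c=0$. Then $d_l$ and $d_{l'}$ have the same kernel, which forces $\sigma_l=\sigma_{l'}$, contrary to strictness.

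So the $d_l$ are independent modulo squares in $\mathbb F$. For each $l$ there is therefore an automorphism $\theta_l$ over $\mathbb F$ that exchanges $a_{u_l}$ and $a_{v_l}$ and fixes all the other $a_i$. In particular, the $a_i$ are distinct.

Let us check (b). For $K\subseteq Z$ it holds because $\beta$ is generic. If it failed for $K=\{u_l,v_l\}$, the orthogonal space of $q_l$ would be $\ell P_1$ for some $\ell\in P_1$. This is impossible, since that space contains two coprime quadratics. In the remaining case, $K=\{i,j\}$ with $j\in\{u_l,v_l\}$ and $i\notin\{u_l,v_l\}$ for some $l$. By (a), the apolar polynomials vanishing at $a_i$ form a line, and $\theta_l$ preserves this line. If they vanished at $a_j$, they would vanish at both $a_{u_l}$ and $a_{v_l}$, which we have just excluded.

Finally, let $\sharp K=4$ and $\beta(F_K)=0$. Suppose that $K$ contains exactly one element $j$ of some pair $\{u_l,v_l\}$. Applying $\theta_l$, we find that $F_{K\setminus\{j\}}$ is apolar, contrary to (b). We cannot have $K\subseteq Z$, because $\beta$ is generic. Nor can we have $K=\{u_l,v_l,u_{l'},v_{l'}\}$, because $\beta(q_lq_{l'})=\lambda_l^{t}\,T\lambda_{l'}$ is a non-zero linear form in $T$. So $K=\{u_l,v_l\}\cup\pi$, where $\pi\subseteq Z$ is an orbit of $\sigma_l$. By strictness, $K\in\Hh$. \fim

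\begin{teo}\label{murphy}
For every non-empty variety $Y$ defined over $\Q$ there are $r$ and $\Delta$ such that $\Sigma=\{C\in\mathcal P_r;\ \Delta(C)=\Delta\}$ is locally closed, consists of curves with $\mu-\tau=9$, and has a smooth surjective morphism onto $Y$. This morphism is a function, defined over $\Q$, of the cross-ratios of the tangent lines.
\end{teo}
\pf Replacing $Y$ by the disjoint union of the members of a finite affine open cover, we may assume that it is closed in $\C^d$, with $d\geq2$. Next we replace it by
$$\{(t,t+x_1,\ldots,t+x_d)\in G^{d+1};\ x\in Y\},$$
which is smooth and surjective over $Y$. Apply Proposition \ref{pattern} and define $I$ and $\Hh$ by \eqref{family}. Then $r\geq12$. By Lemma \ref{bundle} and Propositions \ref{lift} and \ref{pattern}, the morphisms
$$\Sigma_\Hh\longrightarrow\mathcal B_\Hh\longrightarrow\X\longrightarrow Y$$
are smooth. Their composition is surjective, since a strict realization can be moved away from $\infty$ by a M\"obius transformation. Proposition \ref{stratum} completes the proof. \fim

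\begin{cor}
Among the strata of ordinary multiple points defined by $\Delta$, every singularity of a variety over $\Q$ occurs up to a smooth factor. There are strata with arbitrarily many connected components, and non-empty strata with no unirational component. There are also non-empty strata containing no curve whose tangent lines are all real.
\end{cor}
\pf The first assertion is immediate from Theorem \ref{murphy}. For the others, take for $Y$ a large finite set, an elliptic curve, and $\{z^2+1=0\}$, respectively. In the second case the morphism is open, so every component of the stratum dominates $Y$. \fim

\end{document}
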